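\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{The $k$-Majority Problem with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We are given $n$ colored balls, and a query reveals whether two of them have the same color. How many adaptive queries are needed to find a color that occurs at least $k$ times, or to conclude that there is none, if the number of colors is unrestricted? Since 1993 the answer has been known to lie between roughly $n^2/(2k)$ and $n^2/k$. We show that neither bound is asymptotically correct: if $k$ and $n/k$ are large, then the answer lies between $0.83\,n^2/k$ and $0.99\,n^2/k$. We also prove the lower bound $3n^2/(4k)-n/2$ for all $2\le k\le n$.
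\end{abstract}

\section{Introduction}

Suppose that each of $n$ balls has an unknown color. A ball is a \emph{$k$-majority ball} if at least $k$ balls have its color. We want to show such a ball or to state correctly that none exists. A query is a pair of balls, and the answer is SAME or DIFFERENT according to their colors. All strategies in this paper are deterministic and adaptive.

Most of the literature concerns thresholds $k>n/2$. For the majority problem, where $k=\lfloor n/2\rfloor+1$, Fischer and Salzberg \cite{FS} proved that $\lceil 3n/2\rceil-2$ queries are necessary and sufficient if the number of colors is unrestricted, and Saks and Werman \cite{SW} found the exact answer for two colors. Other thresholds were studied by Aigner \cite{A} and by Gerbner, Katona, P\'alv\"olgyi and Patk\'os \cite{GKPP}. For $k>n/2$, the latter paper solves the non-adaptive problem with at least three colors and gives adaptive lower bounds for two colors.

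For smaller $k$ many colors can be candidates at the same time, and even the leading term of the answer is unknown. Write $M(n,k)$ for the number of queries needed in the worst case when the number of colors is unrestricted; this is $M_n(n,k)$ in the notation of \cite{GKPP}. The algorithm of Misra and Gries \cite{MG} for frequent elements gives $M(n,k)=O(n^2/k)$. Frandsen, Miltersen and Skyum \cite{FMS} proved in 1993 that for fixed $k$,
\[
\frac1{k-1}\binom n2-O(n)\le M(n,k)\le \frac2k\binom n2+O(n),
\]
and they obtained tighter bounds for $k=3$. Jayapaul, Munro, Raman and Satti \cite{JMRS} showed that $n^2/(2k)-n/2$ queries are necessary and $n^2/k+n$ are sufficient to find a ball whose color occurs at least $k$ times. The lower bounds are those given by Tur\'an's theorem. To our knowledge, neither of the constants $1/2$ and $1$ has been improved for large $k$.

Our main result improves both.

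\begin{theorem}\label{thm:main}
Let $\gamma=(19+3\sqrt2)/28=0.83009\ldots$ For all $2\le k\le n$,
\[
\gamma\,\frac{n^2}{k}-O\left(\frac{n^2}{k^{8/7}}+n\right)\le M(n,k)\le 0.989\,\frac{n^2}{k}+O\left(\frac{n^2}{k^2}+n\right).
\]
\end{theorem}

Here and below, the implied constants are absolute. We do not determine the leading constant, but the ratio of the upper and lower bounds drops from $2$ to less than $1.2$.

A simpler form of the argument gives an explicit bound. For every fixed $k\ge4$ its leading term is larger than that of the lower bound in \cite{FMS}.

\begin{theorem}\label{thm:all}
For all $2\le k\le n$ we have $M(n,k)\ge \dfrac{3n^2}{4k}-\dfrac n2$.
\end{theorem}

Up to an additive $n$, both lower bounds also hold if a $k$-majority ball is promised to exist. Indeed, we can run a strategy for the promise problem on an arbitrary input for at most its worst-case number of queries, and then compare its output, if any, with all other balls. In particular, the bounds apply to finding a ball of a most frequent color when that color occurs at least $k$ times.

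\vskip 0.3truecm

Section~\ref{sec:tools} collects some standard facts. In Section~\ref{sec:lower} we reduce the lower bounds to an extremal problem on graphs with a unique packing of independent $k$-sets, and we estimate the number of edges in such graphs. Section~\ref{sec:upper} contains the strategy for the upper bound.

\section{Tools}\label{sec:tools}

For disjoint vertex sets $A,B$ in a graph, $e(A,B)$ denotes the number of edges between them. We start with the usual probabilistic form of the Caro--Wei bound (see \cite{AS}).

\begin{lemma}\label{lem:cw}
Every graph has a random independent set that contains each vertex $w$ with probability $1/(\deg(w)+1)$. Consequently, a graph on $p$ vertices with no independent $k$-set has at least $p^2/(2k)-p/2$ edges.
\end{lemma}

The set consists of the vertices that precede all their neighbors in a random order. The second statement, a weak form of Tur\'an's theorem, follows by convexity. The next two observations are proved by well-known arguments.

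\begin{observation}\label{obs:forest}
Let $L\ge1$. From a forest on $N$ vertices one can delete at most $N/L$ vertices so that every remaining component has at most $L$ vertices.
\end{observation}

\begin{proof}
Root the trees. Delete a lowest vertex whose subtree has more than $L$ vertices, set the rest of that subtree aside, and repeat.
\end{proof}

\begin{observation}\label{obs:zero}
Suppose that a sequence of integers has sum zero, that no non-empty proper subsequence has sum zero, and that the positive terms add up to at most $k$. Put $q=\lceil\sqrt k\,\rceil$. Then there are at most $3q$ non-positive terms or at most $3q$ non-negative terms.
\end{observation}

\begin{proof}
If a term is zero, then it is the only term. Otherwise, suppose that there are more than $3q$ terms of each sign. Then more than $2q$ terms of each sign have absolute value at most $q$. Select $2q$ of these one by one, taking a positive term if the current sum is at most $0$ and a negative term otherwise. The $2q+1$ partial sums, including the empty one, lie in $\{-q+1,\dots,q\}$. Two of them are equal, which gives a non-empty proper subsequence with sum zero.
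\end{proof}

\section{Lower bounds}\label{sec:lower}

Fix $k\ge2$. An \emph{$s$-packing} of a graph is an unordered family of $s$ pairwise disjoint independent sets of size $k$, called its \emph{members}.

Graphs with a unique copy of a given subgraph were used by Aigner and Triesch \cite{AT} to bound the cost of locating a hidden subgraph; see also \cite{G+}. Our adversary starts from the same idea. Our problem does not ask for a packing to be located, but the adversary forces this by denying the answer that would complete a color class of size $k$.

\begin{lemma}\label{lem:adv}
For every integer $1\le s\le n/k$ there is a graph $G$ on $n$ vertices with exactly one $s$-packing such that
\[
M(n,k)\ge e(G)+s(k-1).
\]
\end{lemma}

\begin{proof}
Consider an optimal strategy. The adversary keeps a graph $G$ on the balls, initially with no edges. A \emph{block} is a connected component of the graph of SAME answers. A query $uv$ is answered as follows.
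\begin{enumerate}
\item If $G+uv$ has an $s$-packing, then the answer is DIFFERENT and $uv$ is added to $G$.
\item Otherwise the pair $uv$ is called \emph{forced}, and $G$ is not changed. The answer is SAME unless this would create a block with at least $k$ balls. In that case the answer is DIFFERENT and the pair is also called \emph{denied}.
\end{enumerate}
The graph $G$ always has an $s$-packing, and its set of $s$-packings can only shrink. Hence, for every $s$-packing of the current graph, every forced pair lies inside a member. In particular, every member is a union of blocks, and every block with at least two balls lies inside a member.

Give each block its own color. No block contains an edge of $G$, as members are independent. No block contains a denied pair either, since the two blocks joined by such a pair are never merged. This coloring therefore agrees with all answers. It has no $k$-majority ball, so the strategy must eventually state that none exists.

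At that moment, take any $s$-packing of $G$ and any member $S$. If $S$ contained no denied pair, then we could give all blocks in $S$ a common color without contradicting an answer, and the strategy would be wrong. So $S$ contains a denied pair. The two blocks joined by this pair lie in $S$ and have at least $k$ balls together, so their union is $S$. Thus the forced pairs connect $S$.

It follows that the members of the packing are exactly the non-trivial components of the graph of forced pairs. This description does not depend on the packing, so the packing is unique. There are at least $s(k-1)$ forced pairs, and none of them is an edge of $G$.
\end{proof}

From now on, $G$ is a graph on $n$ vertices with a unique $s$-packing $\{S_1,\dots,S_s\}$. Let $P$ be the set of the other vertices, and put $p=|P|=n-sk$.

\begin{observation}\label{obs:basic}
(i) $P$ contains no independent $k$-set.

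\noindent (ii) Every $w\in P$ has at least two neighbors in every $S_i$.

\noindent (iii) $e(S_i,S_j)\ge k$ whenever $i\ne j$.
\end{observation}

\begin{proof}
Each failure would give a second packing. In (i), the independent set could replace $S_1$. In (ii), $w$ could replace its only neighbor in $S_i$, or any vertex of $S_i$ if it has none. In (iii), each of the two sets would have a vertex with no neighbor in the other, and these two vertices could be exchanged.
\end{proof}

For $s=1$, Lemma~\ref{lem:adv} and part (ii) give $M(n,k)\ge 2n-k-1$. For the majority problem this is the exact lower bound of Fischer and Salzberg. For smaller $k$ we let the packing cover about half of the balls.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:cw} and~\ref{lem:adv} and Observation~\ref{obs:basic},
\begin{align*}
M(n,k)&\ge \frac{p^2}{2k}-\frac p2+2sp+\binom s2k+s(k-1)\\
&=\frac{n^2}{2k}+\left(s-\frac12\right)(n-sk)+s\left(\frac k2-1\right).
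\end{align*}
The last term is non-negative. Let $s$ be an integer nearest to $n/(2k)+1/4$. Then $1\le s\le n/k$, and the middle term is at least
\[
\frac k4\left(\left(\frac nk-\frac12\right)^2-1\right)\ge\frac{n^2}{4k}-\frac n2.\qedhere
\]
\end{proof}

The estimates for the edges inside $P$ and for the edges between the members cannot be tight together. If $P$ is sparse, then it contains large independent sets, and the next lemma turns these into additional edges between members.

\begin{lemma}\label{lem:pair}
Let the vertex set of a graph be the disjoint union of independent sets $A,B,I$, where $|A|=|B|=k$. Suppose that $\{A,B\}$ is the only $2$-packing, and that every vertex of $I$ has exactly two neighbors in $A$ and exactly two in $B$. Then
\[
e(A,B)\ge k+\frac{|I|}2-O(k^{6/7}).
\]
\end{lemma}

\begin{proof}
Define a multigraph $F$ on $A$ by regarding each vertex of $I$ as an edge between its two neighbors in $A$. If $F$ had a cycle, possibly of length two, then replacing the vertices of the cycle by its edges would turn $A$ into another independent $k$-set disjoint from $B$. So $F$ is a forest. Root its trees, and let $D$ be the set of roots. Then $d:=|D|=k-|I|$. In particular $|I|<k$, so we may assume that $e(A,B)\le2k$. We may also assume that $k$ is large.

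Let $H$ be the bipartite graph induced by $A\cup B$. The \emph{excess} of a component $K$ of $H$ is $|K\cap A|-|K\cap B|$. The excesses add up to zero. No non-empty proper family of components has total excess zero, since exchanging the two sides in those components would give a second $2$-packing. By Observation~\ref{obs:zero} and the symmetry of the hypotheses, we may assume that $A$ and $B$ were named so that only $O(\sqrt k)$ components have non-positive excess.

Let $Z$ be the set of vertices of $A$ that are isolated in $H$, and put $z=|Z|$. Every other component of positive excess contains at least two vertices of $A$. Hence the number $t$ of components of $H$ satisfies $t\le (k+z)/2+O(\sqrt k)$. Let $T$ consist of a spanning tree of each component of $H-Z$, and let $c$ be the number of edges of $H$ outside $T$. Then
\begin{equation}\label{eq:edges}
e(A,B)=2k-t+c\ge\frac{3k-z}2+c-O(\sqrt k).
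\end{equation}
We will prove that
\begin{equation}\label{eq:gain}
g:=z-d-2c\le Ck^{6/7}
\end{equation}
for an absolute constant $C$. Since $d=k-|I|$, the lemma follows from \eqref{eq:edges} and \eqref{eq:gain}.

Suppose that \eqref{eq:gain} fails for a large $C$. We will replace a small part of $A$ by vertices of $I$, move the released vertices of $Z$ to $B$, and restore the balance by exchanging the sides on a small part of $H-Z$.

\vskip 0.2truecm

Put $L=k^{2/7}$, $\delta=k^{-1/7}$ and $\eta=k^{5/7}$. By Observation~\ref{obs:forest} and $e(H)\le2k$, there is a set $W\subseteq A\cup B$ of size at most $7k/L=7\eta$ that contains all vertices of degree greater than $L$ in $H$, and for which all components of $F-W$ and $T-W$ have at most $L$ vertices.

Select each component of $F-W$ and each component of $T-W$ with probability $\delta$, all independently. Let $R$ and $U$ be the unions of the vertex sets selected in $F-W$ and in $T-W$, respectively. Let $J\subseteq I$ consist of the edges of $F$ that join the vertices of $R\setminus D$ to their parents. Then $|J|=|R|-|R\cap D|$, and all neighbors of $J$ in $A$ lie in $R\cup W$. Let $X$ be the number of edges between $J$ and $U\cap B$. Put
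\[
\Delta=|U\cap B|-|U\cap A|,\qquad Y=\sum_{v\in U}\bigl(\deg_H(v)-\deg_T(v)\bigr).
\]

Each of $|R\cap D|$, $|R\cap Z|$, $\Delta$ and $Y$ is a weighted sum of independent indicators with mean $\delta$. The weights have absolute value at most $L^2$, and their absolute values add up to at most $4k$. So each variance is at most $4\delta kL^2=4\eta^2$. Also, $R$ and $U$ are independent, so the expectation of $X$ is at most $2k\delta^2=2\eta$. Note that $T$ has $k$ vertices in $B$ and $k-z$ in $A$. By the inequalities of Chebyshev and Markov, there is an outcome for which
\begin{equation}\label{eq:outcome}
\begin{aligned}
|R\cap D|&=\delta d+O(\eta),&\qquad |R\cap Z|&=\delta z+O(\eta),\\
\Delta&=\delta z+O(\eta),& X+Y&\le2\delta c+O(\eta).
\end{aligned}
\end{equation}
Fix this outcome and consider the disjoint sets
\begin{align*}
A_0&=\bigl(A\setminus(Z\cup R\cup U\cup W)\bigr)\cup J\cup(U\cap B),\\
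B_0&=\bigl(B\setminus(U\cup W)\bigr)\cup(U\cap A)\cup(R\cap Z),\\
Z_0&=Z\setminus(R\cup W).
\end{align*}
An edge inside $A_0\cup Z_0$ or inside $B_0\cup Z_0$ either joins $J$ to $U\cap B$, or is an edge of $H$ from $U$ to a vertex outside $U\cup W$. An edge of the second kind is not in $T$. Thus there are at most $X+Y$ such edges in total. Delete their endpoints in $U$. This leaves sets $A_1\subseteq A_0$ and $B_1\subseteq B_0$ such that $A_1\cup Z_0$ and $B_1\cup Z_0$ are independent. Their sizes satisfy
\begin{align*}
|A_1|+|Z_0|&\ge k-|R\cap D|+\Delta-X-Y-|W|,\\
|B_1|+|Z_0|&\ge k+z-\Delta-X-Y-|W|,\\
|A_1|+|B_1|+|Z_0|&\ge 2k-|R\cap D|+|R\cap Z|-X-Y-|W|.
\end{align*}
By \eqref{eq:outcome}, the first right-hand side is at least $k+\delta g-O(\eta)$, and the third is at least $2k+\delta g-O(\eta)$. The second is at least $k+\delta g-O(\eta)$ as well, since $2c\le z$ and $\delta\le1/3$ give $z-\delta z-2\delta c\ge\delta z\ge\delta g$.

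We have $\delta g>C\eta$. So if $C$ is large, the three left-hand sides exceed $k$, $k$ and $2k$, respectively. We can therefore distribute $Z_0$ between $A_1$ and $B_1$ to obtain two disjoint independent sets of size at least $k$, one of which has more than $k$ vertices. These contain more than one $2$-packing, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume that $n\ge2k$. Take $G$ from Lemma~\ref{lem:adv}, with $s$ to be chosen later. For $w\in P$, let $d_w$ be its degree in $G[P]$, and let $s_w$ be the number of members in which $w$ has exactly two neighbors. By Observation~\ref{obs:basic}(ii), $w$ has at least $3s-s_w$ neighbors outside $P$.

Let $I$ be the random independent set of $G[P]$ from Lemma~\ref{lem:cw}. For $i<j$, let $I_{ij}$ consist of the vertices of $I$ that have exactly two neighbors in each of $S_i$ and $S_j$. The graph induced by $S_i\cup S_j\cup I_{ij}$ has only one $2$-packing, so Lemma~\ref{lem:pair} applies to it. Summing over the pairs and taking expectations, we get
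\[
\sum_{i<j}e(S_i,S_j)\ge\binom s2\bigl(k-O(k^{6/7})\bigr)+\sum_{w\in P}\frac{s_w(s_w-1)}{4(d_w+1)}.
\]
Adding the edges that meet $P$ gives
\[
e(G)\ge\binom s2\bigl(k-O(k^{6/7})\bigr)+\sum_{w\in P}\left(3s-s_w+\frac{d_w}2+\frac{s_w(s_w-1)}{4(d_w+1)}\right).
\]
By the inequality of arithmetic and geometric means,
\[
\frac{d_w+1}2+\frac{s_w(s_w-1)}{4(d_w+1)}\ge\sqrt{\frac{s_w(s_w-1)}2}\ge\frac{s_w-1}{\sqrt2}.
\]
As $s_w\le s$, the term belonging to $w$ is at least $\beta s-2$, where $\beta=2+1/\sqrt2$. Hence
\[
e(G)\ge\frac{s^2k}2+\beta s(n-sk)-O(s^2k^{6/7}+n).
\]
Choose $s=\lfloor xn/k\rfloor$, where $x=\beta/(2\beta-1)=0.613\ldots$ The coefficient of $n^2/k$ is then
\[
\frac{x^2}2+\beta x(1-x)=\frac{\beta^2}{4\beta-2}=\gamma.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

Our strategy is a version of the Misra--Gries algorithm \cite{MG}. As in the majority algorithm of Fischer and Salzberg \cite{FS}, the verification phase reuses what the first phase has learned. We inspect the piles in a fixed order, and we use two percent more piles than correctness requires. This can make the first phase more expensive, but it limits the number of candidates to be verified.

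We begin with the inequality that expresses this trade-off.

\begin{lemma}\label{lem:calc}
Let $\rho=1.02$, $0\le y\le\rho$, $u\ge0$ and $0\le\mu\le1$. Put
\[
\Psi=\frac{\rho^2}2+\frac{(\rho+y)^2}4-\frac{(y-u)^2}2+\rho u-\frac{u^2}2,
\qquad \Phi=\rho y-\frac{y^2}2.
\]
If $\mu(\rho+u)+(1-\mu)y\le1$, then $\mu\Psi+(1-\mu)\Phi\le0.989$.
\end{lemma}

\begin{proof}
It suffices to find $\lambda\ge0$ for which both
\[
\Psi'=\Psi-\lambda(\rho+u-1)\qquad\text{and}\qquad\Phi'=\Phi-\lambda(y-1)
\]
are at most $0.989$. Put $v=\rho-y$. Then $\Psi=\rho^2-v^2/4+(2\rho-v)u-u^2$ and $\Phi=(\rho^2-v^2)/2$. Maximizing over $u\ge0$, we get
\begin{align*}
\Psi'&\le1.0404-\frac{v^2}4-0.02\lambda+\frac14\max\{0,\,2.04-v-\lambda\}^2,\\
\Phi'&=0.5202-\frac{v^2}2+\lambda(v-0.02).
\end{align*}

If $v\le0.4$, take $\lambda=3-4v$. Then $\Phi'=0.4602+3.08v-4.5v^2<0.988$, and
\[
\Psi'\le0.9804+0.08v-\frac{v^2}4+\frac14\max\{0,\,3v-0.96\}^2.
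\]
On $[0,0.32]$ the right-hand side has maximum $0.9868$, attained at $v=0.16$. On $[0.32,0.4]$ it is convex, with values $0.9804$ and $0.9868$ at the endpoints.

If $0.4\le v\le1.02$, take $\lambda=2.04-13v/8$, which is positive. Then $\Phi'=0.4794+2.0725v-2.125v^2<0.985$, and
\[
\Psi'\le0.9996+0.0325v-\frac{39}{256}v^2.
\]
The right-hand side is decreasing in this range and equals $0.988225$ at $v=0.4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\rho=1.02$ and $m=\lceil\rho n/k\rceil$. We keep $m$ piles, numbered $1,\dots,m$ and initially empty. Each pile will be monochromatic, and different non-empty piles will have different colors.

In the first phase we take the balls one by one. We compare the new ball with one ball from each non-empty pile, in increasing order of the pile numbers, until we get the answer SAME. If we do, the ball is added to that pile and is called a \emph{follower}. Otherwise it is put on an empty pile and is called a \emph{founder}. Whenever all $m$ piles are non-empty, we remove the oldest ball from each of them. These $m$ balls have different colors, and they form the next \emph{row}. If a pile reaches size $k$, we stop and show one of its balls.

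When this phase ends, let $h$ be the number of rows and $w_i\le k$ the size of pile $i$. Since $h\le n/m<k$, a color with at least $k$ balls must be the color of a pile with $w_i+h\ge k$. We call such a pile a \emph{candidate}. Put $z_i=\max\{0,\,w_i+h-k\}$. A candidate $i$ has a $k$-majority color if and only if its color is missing from at most $z_i$ rows.

In the second phase we examine the candidates one by one. For candidate $i$ we go through the rows in order and find which ball of each row, if any, has its color. Every follower is known to have the color of the founder of its pile, and that founder lies in an earlier row. So when we reach a row, we already know whether one of its followers has the color of the candidate. If one does, we move on without a query. Otherwise we \emph{search} the row: we compare the candidate with those founders in the row that have not been matched to an earlier candidate, stopping at the first answer SAME. The candidate is rejected after $z_i+1$ unsuccessful searches. If it passes all rows, we show one of its balls. If all candidates are rejected, there is no $k$-majority ball.

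\vskip 0.2truecm

It remains to count the queries. Define real numbers $Y$ and $U$ by
\[
(k-h)Y=\sum_{i=1}^m\min\{w_i,k-h\},\qquad hU=\sum_{i=1}^mz_i,
\]
with $U=0$ if $h=0$. Let $x$ be the number of candidates. As $z_i\le h$, we have $U\le x\le Y\le m$. Counting the balls gives
\begin{equation}\label{eq:mass}
h(m+U)+(k-h)Y\le n.
\end{equation}
The searches that reject a candidate cost at most $m^2$ queries in total, and we count them separately.

Consider a row with $f$ founders. In the first phase, a follower in pile $i$ costs at most $i$ queries. A founder costs as many queries as there are balls of its row that arrived before it, so the founders of the row have distinct costs in $\{0,\dots,m-1\}$. The first-phase cost of the row is therefore at most
\[
fm-\frac{f^2}2+(m-f)m-\frac{(m-f)^2}2+\frac m2=\frac{m^2}2+f(m-f)+\frac m2.
\]
Suppose that the row has $a$ successful searches and $b$ unsuccessful searches that do not reject a candidate. Then $a+b\le Y$. Each successful search removes a founder from all later searches, so these searches cost at most $(a+b)f-\binom a2$ queries. Maximizing over $f$, we see that the total cost of the row is at most
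\[
\frac{m^2}2+\frac{(m+a+b)^2}4-\frac{a^2}2+m
\le\frac{m^2}2+\frac{(m+Y)^2}4-\frac{(Y-b)^2}2+m.
\]
The inequality holds because the left-hand side is increasing in $a$ on $[0,Y-b]$. The values of $b$ over all rows add up to at most $\sum z_i=hU$. By convexity and $U\le Y$, all rows together cost at most
\begin{equation}\label{eq:rows}
h\left(\frac{m^2}2+\frac{(m+Y)^2}4-\frac{(Y-U)^2}2+m\right).
\end{equation}

The balls left in the piles include at most $m$ founders, so they cost at most $m^2+\sum iw_i$ queries. If $\theta_1,\dots,\theta_m\in[0,1]$ have sum $\theta$, then
\[
\sum_{i=1}^m i\theta_i\le\int_{m-\theta}^m(t+1)\,dt\le m\theta-\frac{\theta^2}2+m.
\]
Write $w_i=\min\{w_i,k-h\}+z_i$ and apply this bound to the two parts, scaled by $k-h$ and by $h$, respectively. This gives
\begin{equation}\label{eq:piles}
\sum_{i=1}^m iw_i\le(k-h)\left(mY-\frac{Y^2}2\right)+h\left(mU-\frac{U^2}2\right)+km.
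\end{equation}
These estimates also hold if we stop during the first phase, in which case there are no searches.

Finally, put $r=m/\rho$, $\mu=h/k$, $y=Y/r$ and $u=U/r$. Since $n\le rk$, inequality \eqref{eq:mass} gives the hypothesis of Lemma~\ref{lem:calc}. By \eqref{eq:rows} and \eqref{eq:piles}, the total number of queries is at most
\[
kr^2\bigl(\mu\Psi+(1-\mu)\Phi\bigr)+O(km+m^2)\le0.989\,kr^2+O(km+m^2).
\]
As $r=n/k+O(1)$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Aigner, Variants of the majority problem, \emph{Discrete Appl. Math.} 137 (2004), 3--25.

\bibitem{AT} M. Aigner and E. Triesch, Searching for subgraphs, in: \emph{Contemporary Methods in Graph Theory} (R. Bodendiek, ed.), 1990, 31--45.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{FS} M. J. Fischer and S. L. Salzberg, Finding a majority among $n$ votes: solution to problem 81-5, \emph{J. Algorithms} 3 (1982), 376--379.

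\bibitem{FMS} G. S. Frandsen, P. B. Miltersen and S. Skyum, The complexity of finding replicas using equality tests, in: \emph{Mathematical Foundations of Computer Science 1993}, Lecture Notes in Comput. Sci. 711, Springer, 1993.

\bibitem{GKPP} D. Gerbner, G. O. H. Katona, D. P\'alv\"olgyi and B. Patk\'os, Majority and plurality problems, arXiv:1203.1398.

\bibitem{G+} D. Gerbner, B. Keszegh, D. Lenger, D. T. Nagy, D. P\'alv\"olgyi, B. Patk\'os, M. Vizer and G. Wiener, On graphs that contain exactly $k$ copies of a subgraph, and a related problem in search theory, arXiv:2210.04712.

\bibitem{JMRS} V. Jayapaul, J. I. Munro, V. Raman and S. R. Satti, Finding modes with equality comparisons, \emph{Theoret. Comput. Sci.} 704 (2017), 28--41.

\bibitem{MG} J. Misra and D. Gries, Finding repeated elements, \emph{Sci. Comput. Programming} 2 (1982), 143--152.

\bibitem{SW} M. E. Saks and M. Werman, On computing majority by comparisons, \emph{Combinatorica} 11 (1991), 383--387.

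\end{thebibliography}

\end{document}
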